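# On the computational price of posterior concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether an estimation problem that can be solved at the minimax rate in polynomial time always admits a prior whose posterior attains that rate and can be sampled in polynomial time. The answer is negative. We first prove a lower bound, valid for every prior, showing that a posterior which learns a feature with the help of an easily found hint must also detect that feature without the hint. We apply it to approximately hereditary interaction models, where greedy selection is minimax. In the white noise model we determine, unconditionally, the exact best rate of a posterior that can be sampled with polynomially many likelihood evaluations. This rate is polynomially slower than the minimax rate and need not tend to zero. If sparse noisy parities are hard to detect, the same lower bound holds for all polynomial-time samplers in regression, and a polynomial gap persists in density estimation. If one-way functions exist, there are normal means problems in which a nearly parametric sup-norm rate is attained in polynomial time while every polynomial-time posterior is inconsistent. In the Gaussian models the results also cover penalised least squares with an arbitrary penalty, and empirical and variational Bayes means.

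## 1. Introduction

### 1.1. Setting

The theory of posterior concentration [10, 11] provides rate-optimal priors in many models. Hoffmann, Rousseau and Schmidt-Hieber [15] asked for a generic construction of such priors and for feasible ones. They obtained each separately: sieve priors, which are general but impractical, and spike and slab priors, which are practical but specific to a model.

Some problems have no efficient minimax estimator at all [19, 26], so the two requirements cannot always be met together. The remaining case is the one that concerns the Bayesian method itself.

**(I)** If a minimax estimator can be computed in polynomial time, is there a prior whose posterior has the same rate and can be sampled in polynomial time?

**(II)** If not, what is the best rate that a feasible posterior can achieve?

A negative answer to (I) has to exclude every prior and every sampler. It should also concern data generated by the model, since difficulty on data that never occur is harmless.

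A *procedure* is a Markov kernel $Q(\cdot\mid Y)$ from data to parameters. Posteriors and point estimators are examples. We say that $Q$ has *radius* $\epsilon$ over $\Theta$ if
$$
\sup_{\theta_0\in\Theta}E_{\theta_0}Q(\theta:\|\theta-\theta_0\|>\epsilon\mid Y)\le 1/10 .
$$
A randomised algorithm *simulates* $Q$ over $\Theta$ with tolerance $\tau$ if, under each $\theta_0\in\Theta$, its output $\tilde\theta$ can be coupled with a draw $\theta$ from $Q(\cdot\mid Y)$ so that
$$
P_{\theta_0}(\|\tilde\theta-\theta\|>\tau)\le 1/10 .
$$
These requirements are weaker than posterior concentration and approximation in total variation, respectively. Priors may depend on the sample size, the design and the class $\Theta$. They need not be supported on $\Theta$.

### 1.2. Main results

Let $\mu$ be the uniform law on $\{-1,1\}^n$ and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Expand functions as $\theta=\sum_S\theta_S\chi_S$, where $\chi_S(x)=\prod_{j\in S}x_j$ for $S\subset\{1,\dots,n\}$. We consider three experiments.

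- **(W)** White noise: $Y_S=\theta_S+n^{-1/2}\xi_S$ for all $S$, with loss $\|\cdot\|$.
- **(R)** Regression: $Y_i=\theta(X_i)+\xi_i$ for $i\le n$, with $X_i$ i.i.d. from $\mu$. The loss is the empirical norm $\|f\|_n^2=n^{-1}\sum_i f(X_i)^2$.
- **(D)** Density estimation: $X_1,\dots,X_n$ are i.i.d. with $\mu$-density $1+\theta$. The loss is the Hellinger distance $d_H(f,p)=\|\sqrt f-\sqrt p\|$.

The $\xi$'s are independent standard normal variables.

Let $\mathcal H_s$ be the set of *hereditary* polynomials $g=\sum_{S\in\mathcal T}g_S\chi_S$. Here $\mathcal T$ is a forest of at most $s$ nonempty sets. Its roots are singletons, and every other set has a parent obtained by deleting one element. We require
$$
\sum_{S'\text{ a strict descendant of }S}g_{S'}^2\le g_S^2\qquad\text{for all }S\in\mathcal T. \tag{1.1}
$$
Thus an effect is at least as large as the interactions built on it, as in [1, 4]. Fix $0<\alpha<1$ and $0<\beta<1/2$, put $s=\lceil n^\alpha\rceil$ and $\delta=n^{-\beta}$, and define
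$$
\Theta_n=\{\theta:\|\theta\|\le1,\ \operatorname{dist}(\theta,\mathcal H_s)\le\delta\}.
$$
In (D) we use the class $\mathcal D_n$ of densities $1+\theta$ with $\theta\in\Theta_n$ and $\|\theta\|_\infty\le1/2$. Throughout, the tolerance is an arbitrary fixed sequence $\tau_n=o(\delta)$.

Two rates are involved:
$$
\epsilon_n^*=\delta+\sqrt{s\log n/n},\qquad \epsilon_n^{B}=\min(1,\sqrt s\,\delta).
$$
The first is the minimax rate, and a greedy estimator attains it in polynomial time (Proposition 1). The second is the exact best rate of a feasible posterior in (W) (Theorem 3.1). Feasibility therefore multiplies the approximation error by $\sqrt s$.

Section 2 contains the inequality behind all the lower bounds. Section 3 treats algorithms that use the data through likelihood evaluations, and Section 4 treats arbitrary polynomial-time algorithms. The table gives representative cases.

| Experiment | Hardness assumption | Efficient estimator | Every feasible posterior |
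|---|---|---|---|
| (W), $\alpha=\frac12$, $\beta=\frac14$ | none | $n^{-1/4}\sqrt{\log n}$ | inconsistent |
| (R), $\alpha=\frac12$, $\beta=\frac14$ | sparse parities | $n^{-1/4}\sqrt{\log n}$ | inconsistent |
| (D), $\alpha=\frac15$, $\beta=\frac25$ | sparse parities | $n^{-2/5}\sqrt{\log n}$ | root risk $\gtrsim n^{-3/10}$ |
| Normal means, $L^2$ or $L^\infty$ loss | one-way functions | $n^{-1/2+\gamma}$, any $0<\gamma<\frac12$ | inconsistent |

Section 5 discusses consequences and earlier work. Proofs are in Section 6 and the Appendix.

## 2. A generic lower bound

Let $\mathbb V$ be a finite-dimensional Euclidean space, and let $Y=\theta+n^{-1/2}Z$ with $Z$ standard Gaussian in $\mathbb V$. This covers (W). Conditionally on the design it also covers (R), with $\mathbb V=(\mathbb R^n,\|\cdot\|_n)$.

**Definition 1.** A procedure $Q$ is *monotone* if, for all $y,h\in\mathbb V$ and $t\in\mathbb R$,
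$$
Q(\langle\theta,h\rangle>t\mid y+h)\ge Q(\langle\theta,h\rangle>t\mid y).
$$

**Lemma 1.** *The following procedures are monotone.*

(i) *The posterior, or any tempered posterior, of any prior. Improper priors are allowed if the posterior exists for every $y$.*

(ii) *Any estimator $m(\hat q_y)$, where $\hat q_y$ maximises $\langle y,m(q)\rangle-c(q)$ over an arbitrary set, and the functions $m$ and $c$ do not depend on $y$.*

Consider vectors $e_1,\dots,e_M$, called features, and $w_1,\dots,w_M$, called hints. Let $A\ge2R>0$. Assume that for all $a\le M$ and $x\in\mathbb V$,
$$
\begin{gathered}
\|e_a\|=1,\qquad |\langle w_a,e_a\rangle|\le R/8,\\
\sum_a\langle x,e_a\rangle^2\le2\|x\|^2,\qquad \sum_a\langle x,w_a\rangle^2\le\frac{RA}{16}\|x\|^2 .
\end{gathered}\tag{2.1}
$$
For $\sigma\in\{-1,1\}^M$ define
$$
v_a=\sigma_aw_a+Re_a,\qquad \theta_\sigma=\sum_av_a,\qquad \theta_\sigma^{-a}=\theta_\sigma-v_a,\qquad \theta_\sigma^{a}=\theta_\sigma^{-a}+Ae_a .
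$$
In $\theta_\sigma$ every feature comes with its hint. In $\theta_\sigma^a$ the hint of feature $a$ is removed, and the amplitude of that feature is raised from $R$ to $A$.

**Theorem 2.1.** *Assume (2.1). Let $\mathbb Q_\theta$ be probability measures on $\mathbb V$ such that, for some $\kappa\ge0$, all $\sigma,a,t$, and $h=\theta_\sigma^a-\theta_\sigma$,*
$$
\mathbb Q_{\theta_\sigma^a}(\langle x,h\rangle>t)\ge\mathbb Q_{\theta_\sigma}(\langle x,h\rangle>t)-\kappa. \tag{2.2}
$$
*For $\epsilon>0$ put $\eta=2^{-M}\sum_\sigma\mathbb Q_{\theta_\sigma}(\|x-\theta_\sigma\|>\epsilon)$. Then*
$$
\frac1{M2^M}\sum_{\sigma,a}\mathbb Q_{\theta_\sigma^a}\big(\langle x-\theta_\sigma^{-a},e_a\rangle>R/2\big)\ \ge\ 1-2\eta-2\kappa-\frac{128\,\epsilon^2}{MR^2}.
$$

If $Q$ is monotone, then $\mathbb Q_\theta=E_\theta Q(\cdot\mid Y)$ satisfies (2.2) with $\kappa=0$, because the observations under $\theta$ and $\theta+h$ can be coupled as $Y$ and $Y+h$.

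**Remark 1.** An arbitrary estimator may ignore the feature without a hint, at a cost of $A$. A monotone procedure can ignore it only by having error of order $\sqrt M R$. We will take $A\asymp R$, let $M$ be large, and choose features that are hard to find without their hints.

## 3. Exact rates in the white noise model

### 3.1. A greedy estimator

Put $L=\lceil24\log n\rceil$ and $\lambda=8\sqrt{L/n}$. Estimate $\theta_S$ by $z_S$, defined as follows.

- In (W), $z_S=Y_S$.
- In (R), $z_S$ is the median of the averages of $Y_i\chi_S(X_i)$ over $L$ disjoint groups of size $\lfloor n/L\rfloor$.
- In (D), $z_S=n^{-1}\sum_i\chi_S(X_i)$ for $S\ne\emptyset$, and $z_\emptyset=0$.

Start from $U=\{\emptyset\}$. Examine the one-element extensions of the sets in $U$, add those with $|z_S|>\lambda$, and repeat. Stop when nothing can be added or when $|U|=n$. Return $\hat\theta=\sum_{S\in U}z_S\chi_S$, or the positive part of $1+\hat\theta$ in (D).

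This is a simple version of the forward pass of MARS [9]. It reads $O(n^2)$ coefficients and uses neither $s$ nor $\delta$.

**Proposition 1.** *Let $\|\theta\|\le1$, and in (D) also $\|\theta\|_\infty\le1/2$. In each experiment there is an event $\mathcal G$ of probability $1-O(1/n)$, uniformly in $\theta$, such that*
$$
E_\theta\big[\mathrm{loss}^2\,\mathbf 1_{\mathcal G}\big]\le C\min_{s\ge1}\Big\{\operatorname{dist}(\theta,\mathcal H_s)^2+\frac{s\log n}{n}\Big\},
$$
*where $C$ is an absolute constant.*

**Remark 2.** The rate $\epsilon_n^*$ is minimax. Indeed, $\Theta_n$ contains all linear functions of norm at most $\delta$ and all $s$-sparse linear functions of norm at most one, so the usual Fano bounds apply. In (D) this argument requires $\alpha<1/2$ and $\beta>1/4$.

Without computational constraints, posteriors attain this rate too. The class has a $3\delta$-net of size $\exp(Cs\log n)$, and the results of [10, 11] apply to the uniform prior on that net. Neither fact is used in the proofs below.

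### 3.2. Posteriors that can be simulated from likelihood evaluations

A *likelihood evaluation* in (W) returns $n\langle Y,\vartheta\rangle-n\|\vartheta\|^2/2$ at a point $\vartheta\in L^2(\mu)$ chosen by the algorithm. The points may be chosen adaptively, and all other computation is free. This includes Metropolis–Hastings, tempering and sequential Monte Carlo methods that use the data through the likelihood. One evaluation gives a coefficient $Y_S$, or any directional derivative of the log-likelihood.

**Theorem 3.1.** *Consider* (W).

(i) *For every $c>0$ there is $c'>0$ such that, for all large $n$, no monotone procedure with radius $c'\epsilon_n^B$ over $\Theta_n$ can be simulated over $\Theta_n$ with $n^c$ likelihood evaluations. In particular this holds for the posterior of every prior.*

(ii) *For all large $n$ there is a prior whose posterior has radius $13\epsilon_n^B$ over $\Theta_n$ and can be simulated over $\Theta_n$ with $(s+1)n$ likelihood evaluations.*

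Here and below, $c'$ depends only on $c,\alpha,\beta$, and the threshold on $n$ does not depend on the procedure. The ratio $\epsilon_n^B/\epsilon_n^*$ grows polynomially for every choice of $\alpha$ and $\beta$. When $\alpha\ge2\beta$, every feasible posterior is inconsistent.

## 4. Lower bounds in polynomial time

An algorithm is now a Boolean circuit with random input bits. It reads finitely many binary digits of each observation and writes its output in binary. The circuit may depend arbitrarily on the prior, so unlimited preprocessing is allowed. The *advantage* of a test is one minus the sum of its two error probabilities.

### 4.1. Regression

In the sparse parity problem with parameters $(m,k)$, one observes independent examples $(x_i,b_i)$ with $x_i$ uniform on $\{-1,1\}^m$. Under the null hypothesis the $b_i$ are independent uniform signs. Under the alternative, $b_i=\chi_T(x_i)\zeta_i$, where $T$ is a uniformly chosen set of size $k$ and the $\zeta_i$ are independent signs with mean $1/2$.

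**Assumption (SP).** For every $c$ there is $k\ge2$ such that, for all large $m$, no circuit of size $m^c$ tests these hypotheses with advantage greater than $1/2$.

This follows from the circuit version of the standard conjecture that the problem requires time $m^{\Omega(k)}$. See [8] and [17, Section 11].

**Theorem 4.1.** *Assume* (SP) *and consider* (R). *For every $c>0$ there is $c'>0$ such that, for all large $n$, no procedure that is monotone for each design and has radius $c'\epsilon_n^B$ over $\Theta_n$ can be simulated over $\Theta_n$ by a circuit of size $n^c$.*

The circuit only has to output the $n$ values of a draw at the design points.

### 4.2. Density estimation

In (D) posteriors are no longer exactly monotone, but (2.2) holds with a small $\kappa$. A simulator now takes the data, its random bits and a point $x$, and returns the value $\tilde f(x)$ of its draw. Tolerance is measured in $L^1(\mu)$. We allow any prior on the set of all densities whose posterior is defined for every sample.

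**Theorem 4.2.** *Assume* (SP) *and $1/3<\beta<1/2$. For every $c>0$ there is $c'>0$ such that, for all large $n$, every posterior $\Pi$ that can be simulated over $\mathcal D_n$ by a circuit of size $n^c$ satisfies*
$$
\sup_{p\in\mathcal D_n}E_p\int d_H^2(f,p)\,\Pi(df\mid X_1,\dots,X_n)\ \ge\ c'\min\Big(s\delta^2,\frac1{n\delta}\Big).
$$

### 4.3. A larger gap from one-way functions

If we are free to design the class, the basic assumption of cryptography suffices. Let $Y\sim N(\theta,I_{2n})$, and write $\|x\|_n^2=n^{-1}\sum_{i\le2n}x_i^2$.

**Theorem 4.3.** *Assume that one-way functions secure against polynomial-size circuits exist. Fix $0<\gamma<1/2$ and put $\delta=n^{-1/2+\gamma}$. There are sets $\Theta_n'\subset\mathbb R^{2n}$ containing $[-\delta,\delta]^{2n}$ with the following properties.*

(i) *A polynomial-time estimator satisfies $\|\hat\theta-\theta\|_\infty\le2\delta$ with probability $1-o(1)$, uniformly over $\Theta_n'$.*

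(ii) *For every $c$ and all large $n$, no monotone procedure with $\|\cdot\|_n$-radius $2^{-10}$ over $\Theta_n'$ can be simulated over $\Theta_n'$ by a circuit of size $n^c$.*

The cube makes $\delta$ the minimax rate in both norms. Since $\|x\|_n\le\sqrt2\|x\|_\infty$, part (ii) also excludes consistency in the sup-norm.

## 5. Further results and discussion

### 5.1. Point estimators and complete classes

Lemma 1(ii) covers penalised least squares with any penalty, convex or not. It also covers the mean $m(q)$ of any maximiser $q$ of the variational objective
$$
n\langle y,m(q)\rangle-\frac n2\int\|\theta\|^2\,dq-\mathrm{KL}(q,\pi).
$$
Maximising over all $q$ gives the posterior mean. Restricting $q$ gives variational Bayes. Maximising also over a family of priors $\pi$ gives empirical Bayes by marginal likelihood. Theorems 3.1(i), 4.1 and 4.3 apply to all these estimators, whether or not an associated posterior concentrates.

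Under quadratic loss, every admissible estimator of a normal mean agrees almost everywhere with a generalised posterior mean [5, Theorem 3.1.1]. Hence, under the assumption of Theorem 4.3, consistent polynomial-time estimators on $\Theta_n'$ exist, but all of them are inadmissible for large $n$. The complete class theorem has no polynomial-time analogue, even if a polynomial loss in the rate is allowed.

### 5.2. Scope of the lower bounds

The proofs of Theorems 3.1(i), 4.1 and 4.2 use only sparse polynomials of bounded degree. At most one of their terms violates heredity, and that term is no larger than the minimax rate. The difficulty comes from the posterior being unable to ignore a term that is irrelevant to the rate.

Some restriction on the tolerance is necessary, because the greedy estimator approximates any rate-optimal posterior to within $C\epsilon_n^*$. When $\alpha<1-2\beta$ we have $\epsilon_n^*\asymp\delta$, so our condition $\tau_n=o(\delta)$ only asks for accuracy finer than the minimax rate.

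The noise level is taken as known. Priors built from a preliminary estimator, and local optima of a variational objective, need not be monotone and are not covered. We do not claim that the exponent in Theorem 4.2 is sharp.

### 5.3. Relation to other works

Polynomial-time sampling has been proved for particular priors, for example in [18, 20, 25]. Lower bounds are known for particular priors and Markov chains [3, 16, 23]. The closest of these is by Kim and Ročková [16], who show that Bayesian CART mixes rapidly for connected signals and slowly for deep isolated ones. Gupta et al. [13] use one-way functions to construct a prior whose posterior is intractable. These results leave open the possibility of choosing a better prior, which our theorems exclude.

Statistical limitations of families of priors are studied in [12, 22]. The lower bounds in [19, 26] apply to all efficient estimators. In our examples, efficient estimation and optimal posterior concentration are each possible, and only efficient optimal posteriors are ruled out.

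The idea of using monotonicity as a computational obstruction comes from mechanism design. Truthful allocation rules are monotone [7], and truthfulness can cost a polynomial factor in polynomial time [21]; see also [6]. We know of no earlier use of this idea to obtain a lower bound over all priors. Two auxiliary devices are also borrowed: the information bound for adaptive measurements [2], and the conversion of binary observations into Gaussian ones [19].

## 6. Proofs

We use the following case of the matrix Chernoff bound [24, Theorem 1.1]. If $Z_1,\dots,Z_n\in\{-1,1\}^d$ are i.i.d. with $EZ_iZ_i^\top=I$, then
$$
P\Big(\Big\|n^{-1}\sum_iZ_iZ_i^\top\Big\|_{\rm op}\ge2\Big)\le d\,(e/4)^{n/d}. \tag{6.1}
$$

### 6.1. Proofs of Lemma 1 and Theorem 2.1

For a posterior with likelihood raised to the power $\rho>0$,
$$
Q(d\theta\mid y+h)\propto e^{\rho n\langle\theta,h\rangle}Q(d\theta\mid y).
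$$
Two nondecreasing functions of $\langle\theta,h\rangle$ have nonnegative covariance, which proves Lemma 1(i). For (ii), add the optimality inequalities at $y$ and $y+h$ to get $\langle m(\hat q_{y+h})-m(\hat q_y),h\rangle\ge0$. ∎

For the theorem, put $B=A-R$, so that $B\ge R$ and $B\ge A/2$. Define
$$
u_{\sigma,a}=e_a-\sigma_aw_a/B,\qquad\text{so that}\qquad \theta_\sigma^a-\theta_\sigma=Bu_{\sigma,a}.
$$
By (2.1), $\|w_a\|^2\le RA/16\le RB/8$. Consequently
$$
\langle v_a,u_{\sigma,a}\rangle=R+\sigma_a\langle w_a,e_a\rangle(1-R/B)-\|w_a\|^2/B\ge3R/4 .
$$
Also, (2.1) gives
$$
\sum_a\langle x,u_{\sigma,a}\rangle^2\le\big(\sqrt2+\sqrt{1/8}\big)^2\|x\|^2\le4\|x\|^2 .
$$

If $\|x-\theta_\sigma\|\le\epsilon$, at most $64\epsilon^2/R^2$ indices $a$ therefore satisfy $|\langle x-\theta_\sigma,u_{\sigma,a}\rangle|\ge R/4$. For every other index, $x$ belongs to the half-space
$$
E_{\sigma,a}=\{x:\langle x-\theta_\sigma^{-a},u_{\sigma,a}\rangle>R/2\}.
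$$
Thus the average over $(\sigma,a)$ of $\mathbb Q_{\theta_\sigma}(E_{\sigma,a}^c)$ is at most $\eta+64\epsilon^2/(MR^2)$. By (2.2), the average of $\mathbb Q_{\theta_\sigma^a}(E_{\sigma,a}^c)$ exceeds this bound by at most $\kappa$.

Let $\sigma'$ be $\sigma$ with coordinate $a$ reversed. This reversal changes neither $\theta_\sigma^a$ nor $\theta_\sigma^{-a}$, and $u_{\sigma,a}+u_{\sigma',a}=2e_a$. Hence $x\in E_{\sigma,a}\cap E_{\sigma',a}$ implies $\langle x-\theta_\sigma^{-a},e_a\rangle>R/2$. A union bound completes the proof. ∎

### 6.2. Features and hints in $\Theta_n$

Fix an integer $k\ge2$, to be chosen later, and set
$$
A=\delta,\qquad R=2^{-k-5}\delta,\qquad M=\lfloor\min(s/k,\delta^{-2})\rfloor,
$$
$$
\epsilon=2^{-8}\sqrt M R,\qquad r=\frac{R}{128A}. \tag{6.2}
$$
The number $r$ is a constant, $\epsilon\le r/2$, and $\epsilon\ge2^{-k-14}k^{-1/2}\epsilon_n^B$ for large $n$.

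Take $M$ disjoint blocks of $m=\lfloor n/M\rfloor\ge n^{1-\alpha}/2$ variables each. Choose independently a uniform $k$-subset $T_a$ of each block. Let $T_{a,j}$ consist of the $j$ smallest elements of $T_a$, and put
$$
e_a=\chi_{T_a},\qquad w_a=R\sum_{j=1}^{k-1}2^{(k-j)/2}\chi_{T_{a,j}} .
$$
In $v_a$, the squared coefficient at level $j$ is $2^{k-j}R^2$. The squared coefficients of its descendants sum to $(2^{k-j}-1)R^2$. So (1.1) holds, and $\theta_\sigma$ and $\theta_\sigma^{-a}$ belong to $\mathcal H_s$. Since $\|\theta_\sigma\|^2\le M2^kR^2\le2^{-k-10}$, all the $\theta_\sigma$ and $\theta_\sigma^a$ belong to $\Theta_n$ for large $n$.

In $L^2(\mu)$, condition (2.1) follows from orthogonality and $\|w_a\|^2\le2^kR^2=RA/32$.

For the empirical inner product it holds with probability $1-o(1)$. Indeed, by (6.1) the Gram matrix of the $Mk\le s$ monomials has norm at most $2$ with probability $1-o(1)$, which gives the two quadratic inequalities. Chebyshev's inequality gives
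$$
P\big(\max_a|\langle w_a,e_a\rangle_n|>R/8\big)\le2^{k+6}M/n\to0 .
$$

**Lemma 2.** *In* (W) *or* (R), *suppose that a monotone procedure has radius $\epsilon$ over $\Theta_n$ and is simulated over $\Theta_n$ by an algorithm with output $\tilde\theta$. Draw $\sigma$ and $a$ uniformly, and generate the data under $\theta_\sigma^a$. For large $n$, with probability at least $0.55$,*
$$
\|\tilde\theta-\theta_\sigma^{-a}\|\le r\quad\text{and}\quad\langle\tilde\theta-\theta_\sigma^{-a},e_a\rangle\ge2R/5. \tag{6.3}
$$
*In* (R) *the norm and inner product are the empirical ones.*

*Proof.* Apply Theorem 2.1 conditionally on $T_1,\dots,T_M$ and the design, on the event that (2.1) holds. The expectation of $\eta$ is at most $1/10$. An exact draw $\theta$ from the procedure therefore satisfies $\langle\theta-\theta_\sigma^{-a},e_a\rangle>R/2$ with probability at least $0.8-2^{-9}-o(1)$.

Each of the events $\|\theta-\theta_\sigma^a\|>\epsilon$ and $\|\tilde\theta-\theta\|>\tau_n$ has probability at most $1/10$. Finally, $\tau_n=o(R)$ and $\epsilon+A+\tau_n\le r$ for large $n$. ∎

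### 6.3. Proof of Theorem 3.1(i)

Choose $k$ with $(1-\alpha)k>c+2$, so that $N=\binom mk\ge n^{c+2}$ for large $n$. Suppose that the hypotheses of Lemma 2 hold with $q\le n^c$ evaluations.

Condition on $a$, $\sigma$, the sets $T_b$ for $b\ne a$, and the random bits of the algorithm. Then $\vartheta=\theta_\sigma^{-a}$ is fixed, and $e_a$ is uniform on $N$ orthonormal vectors.

An evaluation reveals one linear functional of $Y$. By Gram–Schmidt, we may assume that the algorithm observes $\langle Y,u_1\rangle,\dots,\langle Y,u_q\rangle$ for adaptively chosen orthonormal vectors $u_i$. Given the past, the $i$th observation is $N(\langle\theta,u_i\rangle,1/n)$. The Kullback–Leibler divergence from the law of the observations under $\vartheta$ to their law under $\vartheta+Ae_a$ is thus
$$
\frac{nA^2}2\,E_\vartheta\sum_{i\le q}\langle u_i,e_a\rangle^2 .
$$
By Bessel's inequality its average over $e_a$ is at most $nA^2q/(2N)\to0$. By Pinsker's inequality the average total variation distance tends to zero.

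Under $\vartheta$, the output is independent of $e_a$. Bessel's inequality then bounds the probability of (6.3) by $25r^2/(4R^2N)\to0$. Its probability under $\vartheta+Ae_a$ also tends to zero, contradicting Lemma 2. ∎

### 6.4. Proofs of Theorems 4.1 and 4.3

The next lemma turns (6.3) into a test. In it, $A=n^{-\beta}$ with $0<\beta<1/2$, the ratio $R/A$ is constant, $r=R/(128A)$, and $\langle\cdot,\cdot\rangle_n$ is the normalised inner product on $\mathbb R^n$.

**Lemma 3.** *Let $(x,e)$ be random, where $x$ is a bit string and $e\in\{-1,1\}^n$. Let $\omega$ be independent of $(x,e)$ and determine a vector $\vartheta\in[-n,n]^n$. Suppose that for each $\omega$ a circuit of size $n^c$ maps $x$ and $Y=\vartheta+Ae+\xi$, with $\xi\sim N(0,I_n)$, to a vector $\tilde\theta$, and that*
$$
P\big(\|\tilde\theta-\vartheta\|_n\le r,\ \langle\tilde\theta-\vartheta,e\rangle_n\ge2R/5\big)\ge0.55 .
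$$
*Then for large $n$ a circuit of size $n^{c_1}$, with $c_1$ depending only on $c$, has advantage greater than $1/2$ in testing the following hypotheses on $(x,b)$. Under the null, $b$ is uniform on $\{-1,1\}^n$ and independent of $(x,e)$. Under the alternative, $b_i=e_i\zeta_i$ with independent signs $\zeta_i$ of mean $1/2$.*

*Proof.* Draw $\omega$ and independent copies $V_i$ of $|A+\xi_1|$. Given $V_i$, draw a sign $\nu_i$ with mean $t_i=\min(1,2\tanh(AV_i))$. Put $W_i=b_i\nu_iV_i$.

Under the law $N(Ae_i,1)$, the absolute value is distributed as $V_i$. Given that it equals $v$, the sign has mean $e_i\tanh(Av)$. Under the alternative, the sign of $W_i$ has this same conditional mean whenever $Av\le1/2$. So, given $(x,e,\omega)$, the law of $W$ is within total variation distance $nP(V_1>1/(2A))=o(1)$ of $N(Ae,I_n)$.

Run the circuit on $x$ and $\vartheta+W$, and put $d=\tilde\theta-\vartheta$. Reject the null if
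$$
\|d\|_n\le2r\quad\text{and}\quad\langle d,b\rangle_n\ge R/10 .
$$

Let $\mathcal F$ be generated by $x,e,\omega,W$ and the random bits of the circuit. Then $d$ is $\mathcal F$-measurable, and the $b_i$ are independent given $\mathcal F$. Put $\bar b=0$ under the null and $\bar b=e/2$ under the alternative. With $\varsigma_i=\operatorname{sign}W_i$, Bayes' formula gives
$$
E[b_i\mid\mathcal F]=\frac{\bar b_i+t_i\varsigma_i}{1+\bar b_it_i\varsigma_i},\qquad\text{hence}\qquad |E[b_i\mid\mathcal F]-\bar b_i|\le\tfrac32t_i\le3AV_i .
$$
We have $\|V\|_n\le2$ with probability $1-o(1)$. The conditional variance of $\langle d,b\rangle_n$ is at most $\|d\|_n^2/n$, and $n^{-1/2}=o(R)$. Thus, outside an event of probability $o(1)$, the inequality $\|d\|_n\le2r$ implies
$$
|\langle d,b\rangle_n-\langle d,\bar b\rangle_n|\le12Ar+o(R)=\tfrac3{32}R+o(R).
$$
Since $3/32<1/10<1/5-3/32$, the test rejects with probability $o(1)$ under the null, and with probability at least $0.55-o(1)$ under the alternative.

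By averaging, fix values of $\omega,V,\nu$ and the random bits that retain this advantage. Each coordinate of $\vartheta+W$ then takes one of two fixed values, according to $b_i$, and their digits can be stored in the circuit. Rounding $\vartheta$ and the thresholds to accuracy $1/n$ changes the comparisons by $o(R)$, which the margins above absorb. The resulting circuit has size $n^{c_1}$. ∎

**Proof of Theorem 4.1.** Given $c$, take $c_1$ from Lemma 3. Choose $k$ from (SP) for the exponent $c_1/(1-\alpha)+1$. Suppose that a monotone procedure with radius $\epsilon$ is simulated by a circuit of size $n^c$.

Let $x_i$ consist of the covariates of individual $i$ in block $a$, and put $e_i=\chi_{T_a}(x_i)$. Let $\omega$ consist of $a$, $\sigma$, the other sets $T_b$, and all covariates outside block $a$. Identifying every block with $\{1,\dots,m\}$, the pair $(x,e)$ is independent of $\omega$. The vector $\vartheta=(\theta_\sigma^{-a}(X_i))_{i\le n}$ is determined by $\omega$.

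Lemma 2 verifies the hypothesis of Lemma 3. The resulting test solves the $(m,k)$ sparse parity problem with advantage greater than $1/2$, contradicting (SP). ∎

**Proof of Theorem 4.3.** Put $\ell=\lceil n^\gamma\rceil$. By [14], there is a polynomial-time map $G:\{-1,1\}^\ell\to\{-1,1\}^n$ whose value at a uniform seed cannot be distinguished from a uniform vector by polynomial-size circuits, except with negligible advantage.

Set $A=\delta$, $R=\delta/2$ and $M=\lfloor\delta^{-2}\rfloor$, and define $\epsilon,r$ by (6.2). Then $2^{-10}\le\epsilon\le r/2$ for large $n$.

Reserve $M$ disjoint groups of $\ell+1$ coordinates among the last $n$. This is possible since $M(\ell+1)=o(n)$. Given seeds $z_1,\dots,z_M$, let $e_a$ equal $G(z_a)$ on the first $n$ coordinates and zero elsewhere. Let $w_a$ equal $\lceil\log n\rceil(1,z_a)$ on group $a$ and zero elsewhere. Define $\Theta_n'$ to consist of all vectors
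$$
\sum_{a\in I}(\sigma_aw_a+Re_a)+u,\qquad I\subset\{1,\dots,M\},\quad\|u\|_\infty\le\delta,
$$
with arbitrary signs and seeds.

Round each of the last $n$ observations to the nearest of $0$ and $\pm\lceil\log n\rceil$. With probability $1-o(1)$ this recovers $I$ and the signs and seeds indexed by $I$. Evaluating $G$ then recovers the sum, which proves (i).

For (ii), choose the seeds independently and uniformly. The hints have disjoint supports and are orthogonal to the features, and $\|w_a\|_n^2=O(n^{\gamma-1}\log^2n)=o(RA)$.

For truly uniform features, the Gram matrix has norm at most $2$ with probability $1-o(1)$, by (6.1). This property is decidable in polynomial time. Replacing the features one at a time by outputs of $G$ shows that it also holds for our features with probability $1-o(1)$. So (2.1) holds with probability $1-o(1)$.

All $\theta_\sigma$ and $\theta_\sigma^a$ belong to $\Theta_n'$. If (ii) fails, the proof of Lemma 2 therefore gives (6.3). Apply Lemma 3 to the first $n$ coordinates, with $x$ empty and $e=G(z_a)$. Here $\omega$ consists of $a$, $\sigma$, the other seeds and the last $n$ observations, none of which depends on $z_a$.

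Multiplication by the signs $\zeta_i$ preserves the uniform law. The resulting test thus distinguishes $G(z_a)$ from a uniform vector with advantage greater than $1/2$, a contradiction. ∎

### 6.5. Proof of Theorem 4.2

The following substitute for Lemma 1 is proved in the Appendix.

**Lemma 4.** *Let $p_t=p_0+th$, $0\le t\le1$, be densities bounded by $2$. For any prior whose posterior is defined for every sample, put*
$$
\Delta^2=\sup_tE_{p_t}\int d_H^2(f,1)\,\Pi(df\mid X^n),\qquad X^n=(X_1,\dots,X_n).
$$
*Then every half-space $B=\{f:\langle f,h\rangle>t_0\}$ satisfies*
$$
E_{p_1}\Pi(B\mid X^n)\ge E_{p_0}\Pi(B\mid X^n)-13(n+1)\|h\|_\infty\Delta^2-24\Delta .
$$

Use the construction of Section 6.2 with
$$
M=\lfloor\min(s/k,\ 10^{-4}/(n\delta^3))\rfloor,\qquad\epsilon=2^{-8}\sqrt MR .
$$
Since $1/3<\beta<1/2$, we have $M\to\infty$ and $M\delta\to0$. It suffices to derive a contradiction when the posterior risk is at most $\epsilon^2/20$ throughout $\mathcal D_n$.

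*Step 1: the posterior detects the feature.* For $h=\theta_\sigma^a-\theta_\sigma$, consider
$$
p_t=1+\theta_\sigma+th=1+\theta_\sigma^{-a}+(1-t)v_a+tAe_a .
$$
Since $\|v_a\|_\infty\le\delta$, these densities belong to $\mathcal D_n$ for large $n$, and $\|h\|_\infty\le2\delta$. Moreover, $d_H(p_t,1)\le\|p_t-1\|\le\sqrt M\delta$. Hence $\Delta^2\le3M\delta^2$, and the error term in Lemma 4 is at most $78(n+1)M\delta^3+o(1)\le0.01$.

Let $\mathbb V$ be the span of the $Mk$ monomials, and let $P$ be the orthogonal projection onto it. For $p\le3/2$, the identity
$$
f-p=2\sqrt p\,(\sqrt f-\sqrt p)+(\sqrt f-\sqrt p)^2
$$
gives
$$
\|P(f-p)\|\le\sqrt6\,d_H(f,p)+\sqrt{Mk}\,d_H^2(f,p).
$$
For large $n$ this is at most $3\epsilon$ when $d_H(f,p)\le\epsilon$.

Apply Theorem 2.1 to the laws of $Pf$, with radius $3\epsilon$, $\eta\le1/20$ and $\kappa=0.01$. Note that $\theta_\sigma^{-a}$ is orthogonal to $e_a$. Under $p=1+\theta_\sigma^a$, with $T_1,\dots,T_M,\sigma,a$ random, a posterior draw satisfies $\langle f,e_a\rangle>R/2$ with probability at least $0.86$. With probability at least $0.7$, we have in addition $d_H(f,p)\le\epsilon$ and $\|\tilde f-f\|_1\le\tau_n$.

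Let $\tilde f^\flat$ be $\tilde f$ truncated to $[0,4]$. Since $(f-4)_+\le4(\sqrt f-1)^2$, on this event
$$
\|\tilde f^\flat-f\|_1\le\tau_n+4d_H^2(f,1)=o(\delta),\qquad\text{so}\qquad\langle\tilde f^\flat,e_a\rangle\ge2R/5. \tag{6.4}
$$

*Step 2: the test.* Take $4n$ examples of the sparse parity problem. Draw $a$, $\sigma$ and the other sets $T_b$. Place the examples in block $a$ and complete them with independent uniform coordinates.

Among the first $3n$ examples keep those with label $+1$. With probability $1-o(1)$ there are at least $n$ of them. Under the alternative they are i.i.d. with density $1+e_a/2$.

Generate $n$ observations as follows. With probability $2A$ use the next retained example. Otherwise draw from the density $1+\theta_\sigma^{-a}/(1-2A)$. Under the alternative this produces, up to total variation $o(1)$, a sample from $1+\theta_\sigma^a$.

Run the simulator on this sample. Using the last $n$ examples $(X_i',b_i)$, reject the null if
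$$
n^{-1}\sum_ib_i\tilde f^\flat(X_i')\ge R/10 .
$$
Given $\tilde f$ and $T_a$, this statistic has variance at most $16/n=o(R^2)$. Its mean is zero under the null and $\langle\tilde f^\flat,e_a\rangle/2$ under the alternative. By (6.4), the advantage is at least $0.7-o(1)$.

Fixing the auxiliary randomness gives a circuit of size $n^{c_1}$, with $c_1$ depending only on $c$. Choosing $k$ as in the proof of Theorem 4.1 contradicts (SP). ∎

## Appendix: Additional proofs

### A.1. Proof of Proposition 1

Let $U_0=\{\emptyset\}\cup\{S:|\theta_S|>\lambda/2\}$, so that $|U_0|\le1+n/(16L)$. For large $n$, the sets in $U_0$ and their one-element extensions number at most $n^2$.

For each such set, $P(|z_S-\theta_S|>\lambda/2)\le n^{-3}$. In (W) and (D) this follows from the Gaussian and Hoeffding tail bounds. In (R), each group average has variance at most $4L/n$, so it errs by more than $\lambda/2$ with probability at most $1/4$. The median then errs by that much with probability at most $e^{-L/8}$.

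Work on the event that none of these errors occurs. By induction $U\subset U_0$, so the cap on $|U|$ is not reached. Fix $g\in\mathcal H_s$ with forest $\mathcal T$, and put $D=\|\theta-g\|$. Then $|U_0|\le1+s+4D^2/\lambda^2$.

Let $\partial$ consist of the sets in $\mathcal T\setminus U$ whose strict ancestors all belong to $U$. These sets were examined and rejected, so $|\theta_S|\le3\lambda/2$ on $\partial$. Every other set in $\mathcal T\setminus U$ descends from one of them. By (1.1),
$$
\sum_{S\in\mathcal T\setminus U}g_S^2\le2\sum_{S\in\partial}g_S^2\le9s\lambda^2+4D^2 .
$$
Consequently
$$
\|\hat\theta-\theta\|^2\le|U_0|\lambda^2/4+2D^2+2(9s\lambda^2+4D^2)\le11D^2+19s\lambda^2 .
$$
This proves the claim in (W). In (D) the density is at least $1/2$, so the Hellinger error is at most $\sqrt2\|\hat\theta-\theta\|$.

In (R), also require that the empirical Gram matrix of $(\chi_S)_{S\in U_0}$ have norm at most $2$. By (6.1) this fails with probability $O(1/n)$. Put $\theta^0=\sum_{S\in U_0}\theta_S\chi_S$. Then
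$$
\|\hat\theta-\theta\|_n^2\le4\|\hat\theta-\theta^0\|^2+2\|\theta^0-\theta\|_n^2 .
$$
Since $\theta^0$ is deterministic, $E\|\theta^0-\theta\|_n^2=\|\theta^0-\theta\|^2$. On our event, both $\|\hat\theta-\theta^0\|$ and $\|\theta^0-\theta\|$ are at most $\|\hat\theta-\theta\|$, by orthogonality. Taking expectations completes the proof. ∎

### A.2. Proof of Theorem 3.1(ii)

If $\sqrt s\,\delta\ge1$, use the point mass at zero. Otherwise put $J=\lceil\log_2n\rceil$ and $\Lambda=\{S:|S|\le J\}$, so that $\log|\Lambda|=o(n\delta^2)$. Set $\theta_S=0$ outside $\Lambda$. On $\Lambda$ use independent spike and slab priors
$$
(1-w)\delta_0+wN(0,1),\qquad \frac w{1-w}=e^{-32n\delta^2}.
$$
The posterior is a product measure. Its slab is $N(nY_S/(n+1),1/(n+1))$, with odds
$$
e^{-32n\delta^2}(n+1)^{-1/2}\exp\Big(\frac{n^2Y_S^2}{2(n+1)}\Big).
$$
For large $n$ these odds are at most $e^{-7n\delta^2}$ if $|Y_S|\le7\delta$, and at least $e^{7n\delta^2}$ if $|Y_S|\ge9\delta$.

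Let $g\in\mathcal H_s$, with forest $\mathcal T$, be within $\delta$ of the truth $\theta_0$. With probability $1-o(1)$, we have $|Y_S-g_S|\le2\delta$ throughout $\Lambda$. On this event, with posterior probability $1-o(1)$ and simultaneously for all $S\in\Lambda$,

- $\theta_S=0$ whenever $|Y_S|\le7\delta$, and in particular outside $\mathcal T$;
- $|\theta_S-Y_S|\le9\delta$.

By (1.1), the energy of $g$ at levels above $j$ is at most half its energy at levels $j$ and above. Its energy outside $\Lambda$ is thus at most $2^{-J}\|g\|^2\le4/n\le\delta^2$. Hence $\|\theta-g\|^2\le121s\delta^2+\delta^2$, and $\|\theta-\theta_0\|\le13\sqrt s\,\delta$.

To simulate the posterior, run the search of Section 3.1 within $\Lambda$, with threshold $2\delta$, retaining at most $s$ nonempty sets. On the event above only sets in $\mathcal T$ are retained. If $|Y_S|>7\delta$, then $|g_S|>5\delta$. By (1.1) all ancestors of $S$ have observed coefficients larger than $3\delta$ in absolute value, so $S$ is retained.

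Draw the retained coordinates from their posterior marginals and set the others to zero. The result coincides with a posterior draw with probability $1-o(1)$. ∎

### A.3. Proof of Lemma 4

There are finitely many samples. Adding an atom at the uniform density to the prior, and letting its mass tend to zero, allows us to assume that all marginal likelihoods are positive.

Write $\Pi$ for the posterior given $X^n$, and define
$$
\bar f(x)=\int f(x)\,d\Pi,\qquad\Gamma(x)=\operatorname{Cov}_\Pi(\mathbf 1_B,f(x)),\qquad\rho(x)^2=\int(\sqrt{f(x)}-1)^2\,d\Pi .
$$
One more observation at $x$ changes the posterior probability of $B$ by
$$
\Pi(B\mid X^n,x)-\Pi(B\mid X^n)=\Gamma(x)/\bar f(x).
$$
In particular $|\Gamma/\bar f|\le1$.

Both $|\Gamma|$ and $|\bar f-1|$ are at most $\int|f-1|\,d\Pi\le\rho^2+2\rho$. If $\rho\le1/6$, this bound is at most $3\rho$ and $\bar f\ge1/2$. It follows that, for all values of $\rho$,
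$$
|\Gamma/\bar f|\le\min(1,6\rho),\qquad|\Gamma/\bar f-\Gamma|=|\Gamma/\bar f|\,|1-\bar f|\le13\rho^2 . \tag{A.1}
$$

Let $\phi(t)=E_{p_t}\Pi(B\mid X^{n+1})$. The posterior is symmetric in the observations and $\int h\,d\mu=0$, so
$$
\phi'(t)=(n+1)\,E_{p_t}\int h\,\frac\Gamma{\bar f}\,d\mu .
$$
Now $\int h\Gamma\,d\mu=\operatorname{Cov}_\Pi(\mathbf 1_B,\langle f,h\rangle)\ge0$, and $E_{p_t}\int\rho^2\,d\mu\le\Delta^2$. By (A.1),
$$
\phi'(t)\ge-13(n+1)\|h\|_\infty\Delta^2 .
$$
Since $p_t\le2$, (A.1) also gives $|\phi(t)-E_{p_t}\Pi(B\mid X^n)|\le12\Delta$. Integrate the bound on $\phi'$ and use this last estimate at $t=0$ and $t=1$. ∎
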